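\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathscr F}
\newcommand{\T}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ee}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}[1]{\textbf{A#1}}

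\begin{document}

\title[The Seneta--Heyde problem for matrix branching random walks]
{The Seneta--Heyde problem for matrix branching random walks, with and without logarithmic moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; Secondary 60B15, 60G42, 60J05}
\keywords{Branching random walks; Products of random matrices; Derivative martingale; Seneta--Heyde norming; Smoothing transform}

\begin{abstract}
We study branching random walks on irreducible and proximal semigroups of nonnegative or real matrices, which may be singular. In the boundary case with finite variance, we prove that the additive martingale satisfies $\sqrt n\,W_n\to(2/\pi\sigma^2)^{1/2}D_\infty$ in probability, where $D_\infty$ is the limit of the derivative martingale. We find the necessary and sufficient moment condition for $D_\infty$ to be nontrivial, and show that the convergence is then not almost sure. The Furstenberg--Kesten condition, non-arithmeticity and exponential moments, which were required by Grama, Mentemeier and Xiao, are not needed.

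We then drop the moment condition as well. At every interior parameter up to and including the critical one, a deterministic norming makes the additive martingale converge in probability to a finite limit, positive on survival. Beyond the critical parameter no such norming exists. At the critical parameter this appears to be new even in dimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A branching random walk is a population in which each individual is replaced, independently of the others, by a random family of children. The positions of the children relative to their parent are drawn from a fixed point process. In a matrix branching random walk these relative positions are $d\times d$ matrices and are composed by multiplication. A particle $u$ thus carries a random product $G_u$, and one follows the vectors $G_uv$. The increments of $\log\|G_uv\|$ along a line of descent depend on the current direction, so the model is also a branching random walk with a continuum of types.

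The additive martingale $W_n$ is a weighted sum over the $n$th generation. When it tends to zero, the Seneta--Heyde problem asks for constants $c_n$ such that $c_nW_n$ has a nondegenerate limit. Grama, Mentemeier and Xiao \cite[Theorem 3.4]{GMX25} showed that $c_n=\sqrt n$ works in the boundary case, for nonnegative matrices. They assume the Furstenberg--Kesten condition, which says that the entries of each matrix are positive and within a fixed ratio of one another. They also assume non-arithmeticity, a condition making a certain harmonic function positive, exponential moments of the displacements, and a logarithmic moment condition on the offspring.

This paper has two aims. The first is to prove that theorem in a sharp form. We remove the first four of these hypotheses, keeping only irreducibility, proximality and a finite variance, and we allow real and singular matrices. We prove that the fifth hypothesis is necessary and sufficient for the limit to be nontrivial (Theorems \ref{thm:D} and \ref{thm:SH}).

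The second aim is to solve the Seneta--Heyde problem when the logarithmic moment condition fails, so that the derivative martingale vanishes too. We show that a norming exists if and only if the parameter is not beyond the critical one (Theorem \ref{thm:norming}).

The proofs use neither duality nor local limit theorems, which is where \cite{GMX25} relies on the Furstenberg--Kesten condition. Instead we work with the nonlinear recursion for the Laplace transform of $W_n$. The main observation behind Theorem \ref{thm:norming} is that, by the martingale property, this transform is a supersolution of its own recursion. Its rescaled limits near the origin are therefore superharmonic for a walk that is unbounded above, and this forces them to be constant.

\smallskip
\textit{Related works and history of the problem.}
On the real line, the additive martingale was studied by Biggins \cite{Big77}. Biggins and Kyprianou \cite{BK97} found a norming below the critical parameter with no $L\log L$ assumption, and they raised the problem for the boundary case in \cite{BK05}. After work of Hu and Shi \cite{HS09}, A\"id\'ekon and Shi \cite{AS14} obtained the $\sqrt n$ scaling and showed that it fails almost surely. They worked under the condition which, by \cite{BK04,Aid13,Che15}, characterizes a nontrivial derivative martingale. Boutaud and Maillard \cite{BM19} gave a shorter proof. Spines of infinite variance, which we do not treat, are considered in \cite{HLZ16,BM20}, again under logarithmic moment conditions. We know of no earlier norming theorem in the boundary case without such a condition.

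The {\em fixed points of the smoothing transform} in dimension one are understood without logarithmic moments \cite{DL83,Kyp98,BK05,ABM12}. Our plan for Theorem \ref{thm:norming} is that of \cite{BK97}: normalize through the Laplace transform, show that the limit points are fixed points, and prove uniqueness. The new ingredients are slow variation uniformly in $n$, a proof that $c_{n+1}/c_n\to1$ which works at the critical point, and a uniqueness argument for matrices.

For {\em matrix branching random walks}, the derivative martingale was introduced in \cite{KM15}, and the extremal position was studied in \cite{GMX22}. The renewal estimates of \cite{GMX25} were applied in \cite{GMX26}, still under the Furstenberg--Kesten condition. Our treatment of transfer operators adapts the method of \cite{GL16,BDGM14}; see \cite{BHP24} for singular matrices and \cite{Fen09} for the quasi-multiplicativity in Lemma \ref{lem:r}. Exit times for matrix products were studied in \cite{GLP17,Pha18} under stronger moment assumptions. The device of stopping a martingale at height $\eta\sqrt n$ comes from the work of Denisov and Wachtel, see \cite{DSW18}.

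\section{Notation and conditions}

\subsection{Basic notation}
Let $d\ge1$, and let $\K$ be either $\R^d_+$ or $\R^d$. Let $\M$ be the semigroup of all real $d\times d$ matrices that map $\K$ into itself. We use the Euclidean norm, the associated operator norm and the standard basis $(e_i)$. Put
\[
\K_*=\K\setminus\{0\},\qquad \Sp=\{x\in\K:\|x\|=1\},\qquad S(v)=-\log\|v\|.
\]
A function on $\K_*$ is called \emph{directional} if it is continuous and depends only on the line $\R v$. The letters $c,C$ stand for positive constants whose values may change, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Branching random walk and filtration}
Let $\sum_{i=1}^N\delta_{g_i}$ be a point process on $\M$, where $0\le N\le\infty$. Independent copies of it generate a tree whose vertices $u$ carry matrices $g_u$. Write $|u|$ for the generation of $u$ and $u|k$ for its ancestor in generation $k$. For $|u|=n$ put $G_u=g_{u|n}\cdots g_{u|1}$. Let $\F_n$ be generated by the first $n$ generations, and let $\F_\infty=\bigvee_n\F_n$.

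Let $\mu_n=\E\sum_{|u|=n}\delta_{G_u}$ and $\mu=\mu_1$, so that $\mu_n$ is the $n$th convolution power of $\mu$. Let $\Gamma$ be the semigroup generated by the support of $\mu$. The survival event of $v\in\K_*$ is
\[
\mathscr S_v=\{\text{for every $n$ there is $u$ with $|u|=n$ and $G_uv\ne0$}\}.
\]

\subsection{Assumptions}
The following three conditions are in force throughout.
\begin{itemize}
\item[\A1.] (Irreducibility) If $\K=\R^d_+$, then for all $i,j$ some $G\in\Gamma$ has a positive $(i,j)$ entry. If $\K=\R^d$, then $\Gamma\neq\{0\}$ and the only $\Gamma$-invariant subspaces are $\{0\}$ and $\R^d$.
\item[\A2.] (Proximality) The closure of $\R_+\Gamma$ contains a matrix of rank one.
\item[\A3.] (Supercriticality) $\mu_n(\M\setminus\{0\})\to\infty$ as $n\to\infty$.
\end{itemize}
Let $I=\{s>0:\int\|g\|^s\mu(dg)<\infty\}$, which we assume nonempty. For $s\in I$ put
\[
\fm(s)=\lim_{n\to\infty}\Big(\int\|G\|^s\mu_n(dG)\Big)^{1/n},\qquad\fM(s)=\log\fm(s).
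\]
We show in Section \ref{sec:transfer} that $\fm$ is positive on $I$ and differentiable on $I^\circ$. We also show that there is a continuous function $r_s\asymp\|\cdot\|^s$ on $\K$, unique up to a constant factor, such that $r_s/\|\cdot\|^s$ is directional and $\int r_s(gv)\mu(dg)=\fm(s)r_s(v)$.

\subsection{Martingales and change of measure}
The \emph{additive martingale} is
\[
W_n(s,v)=\fm(s)^{-n}\sum_{|u|=n}r_s(G_uv).
\]
Multiplying all matrices by $\fm(s)^{-1/s}$ leaves it unchanged and makes $\fm(s)=1$. We therefore fix $\alpha\in I$ with $\fm(\alpha)=1$ and write $r=r_\alpha$ and $W_n(v)=W_n(\alpha,v)$. Note that $W_n(tv)=t^\alpha W_n(v)$.

Let $(Y_n)$ be the Markov chain on $\K_*$ with kernel
\[
Qf(v)=\frac1{r(v)}\int f(gv)\,r(gv)\,\mu(dg).
\]
Here and below, terms with $gv=0$ are omitted. We write $\Q_v$ both for the law of the chain started at $v$ and for the expectation, and we put $S_n=S(Y_n)$. Induction gives the many-to-one formula
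\begin{equation}\label{mto}
\E\sum_{|u|=n}r(G_uv)f(G_{u|1}v,\dots,G_{u|n}v)=r(v)\,\Q_v[f(Y_1,\dots,Y_n)].
\end{equation}
If $\int\|g\|^\alpha\log^2\|g\|\,\mu(dg)<\infty$, the drift $\gamma=\lim\frac1n\Q_v[S_n]$ exists and does not depend on $v$. It equals $-\fm'(\alpha)$ when $\alpha\in I^\circ$ (Proposition \ref{prop:mart}).
\begin{itemize}
\item[\A4.] (Boundary case) $\fm(\alpha)=1$, $\int\|g\|^\alpha\log^2\|g\|\,\mu(dg)<\infty$ and $\gamma=0$.
\end{itemize}
Under \A4, the same proposition shows that $\sigma^2=\lim\frac1n\Q_v[S_n^2]\in(0,\infty)$. It also provides a directional function $\ell$ such that, with $M=S+\ell$, the sequence $M_n=M(Y_n)$ is a martingale. By \eqref{mto}, so is the \emph{derivative martingale}
\[
D_n(v)=\sum_{|u|=n}M(G_uv)\,r(G_uv).
\]
The moment condition involves only matrix norms. Put
\[
\ol W_n=\sum_{|u|=n}\|G_u\|^\alpha,\qquad\ol D_n=\sum_{|u|=n}\|G_u\|^\alpha\log^+\frac1{\|G_u\|}.
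\]
\begin{itemize}
\item[\A5.] $\E\big[\ol W_1(\log^+\ol W_1)^2\big]<\infty$ and $\E\big[\ol D_1\log^+\ol D_1\big]<\infty$.
\end{itemize}

\begin{remark}
Suppose that the matrices are allowable (no zero row or column), that $\Gamma$ contains a positive matrix, and that $\E N>1$. Then \A1--\A3 hold, by the Perron--Frobenius theorem for \A2, and $\mathscr S_v$ is the survival event of the tree. The boundary condition of \cite{GMX25}, namely $\alpha\in I^\circ$, $\fm(\alpha)=1$ and $\fm'(\alpha)=0$, implies \A4. Under the Furstenberg--Kesten condition we have $\|gx\|\asymp\|g\|$, so \A5 is the moment condition of \cite{GMX25}. The choice of the norm and of the additive constant in $\ell$ affects neither $\sigma^2$ nor $\lim D_n$, since $W_n\to0$. The results below therefore contain \cite[Theorems 3.3 and 3.4]{GMX25}.
\end{remark}

\section{Main results}

\subsection{Derivative martingale and Seneta--Heyde scaling}
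Our first result decides when the derivative martingale has a nontrivial limit. For $d=1$ it is due to \cite{BK04,Aid13,Che15}.

\begin{theorem}\label{thm:D}
Assume \A1--\A4 and let $v\in\K_*$. Then $D_n(v)$ converges a.s.\ to a finite limit $D_\infty(v)\ge0$. If \A5 holds, then $\PP(\mathscr S_v)>0$ and $D_\infty(v)>0$ a.s.\ on $\mathscr S_v$. If \A5 fails, then $D_\infty(v)=0$ a.s.
\end{theorem}

\begin{theorem}\label{thm:SH}
Assume \A1--\A4 and let $v\in\K_*$. Then
\[
\lim_{n\to\infty}\sqrt n\,W_n(v)=\Big(\frac2{\pi\sigma^2}\Big)^{1/2}D_\infty(v)\qquad\text{in probability.}
\]
If \A5 holds, then $\limsup_{n\to\infty}\sqrt n\,W_n(v)=\infty$ a.s.\ on $\mathscr S_v$.
\end{theorem}

Thus convergence in probability, which is what \cite[Theorem 3.4]{GMX25} asserts, cannot be strengthened to the almost sure convergence mentioned in the abstract of that paper. The two theorems are proved in Sections \ref{sec:D} and \ref{sec:SH}.

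\subsection{Seneta--Heyde norming without logarithmic moments}
The next theorem requires no condition of $L\log L$ type and covers all interior parameters.

\begin{theorem}\label{thm:norming}
Assume \A1--\A3 and let $s\in I^\circ$.
\begin{itemize}
\item[(i)] Suppose $s\fM'(s)\le\fM(s)$. Then there is a nondecreasing sequence $c_n>0$ with $c_{n+1}/c_n\to1$ such that, for every $v\in\K_*$,
\[
\lim_{n\to\infty}c_nW_n(s,v)=Z(v)\qquad\text{in probability,}
\]
where $Z(v)$ is finite, $\PP(\mathscr S_v)>0$, and $Z(v)>0$ a.s.\ on $\mathscr S_v$.
\item[(ii)] Suppose $s\fM'(s)>\fM(s)$, and let $v\in\K_*$. If $c_n>0$ are constants such that $c_nW_n(s,v)$ converges in probability to a finite limit, then this limit is $0$ a.s.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:norming}. Comparing the limits in the three theorems on $\mathscr S_v$ gives the following.

\begin{corollary}
Assume \A1--\A4 and $s=\alpha\in I^\circ$. If \A5 holds, then $c_n/\sqrt n$ has a limit in $(0,\infty)$ and $Z(v)$ is a constant multiple of $D_\infty(v)$. If \A5 fails, then $c_n/\sqrt n\to\infty$.
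\end{corollary}

When \A5 fails, the constants $c_n$ are defined implicitly, by \eqref{tn}, and we do not have an explicit formula for them. We also do not know whether Theorem \ref{thm:norming} extends to the endpoints of $I$.

\subsection{Applications}\

\textit{The multivariate smoothing transform.} Suppose $\alpha\in I^\circ$, $\fm(\alpha)=1$ and $\fm'(\alpha)\le0$. By Lemma \ref{lem:limit}, $\phi(v)=\E e^{-Z(v)}$ is a nonconstant solution of $\phi(v)=\E\prod_{|u|=1}\phi(G_uv)$. In the critical case, the solutions built from $D_\infty$ in \cite{KM15,GMX25} are constant when \A5 fails, whereas this one is not.

\textit{Finitely many types.} Represent a child of type $j$ with displacement $y$, born to a parent of type $i$, by the singular matrix $e^{-y}e_je_i^{\top}$. Then \A2 is automatic, and our results apply to supercritical irreducible multitype branching random walks, periodic or not.

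\section{Auxiliary statements}

Let $\varphi(t)=1-e^{-t}$ and $\beta=\frac12\min\{\alpha,1\}$. For measurable $U:\K\to[0,1]$ with $U(0)=0$, define
\[
\T U(v)=1-\E\prod_{|u|=1}\big(1-U(G_uv)\big).
\]
The map $\T$ is monotone, and $\T^k$ is given by the same formula with $|u|=k$. For $a_i\in[0,1]$ we often use
\begin{equation}\label{prod}
\varphi\Big(\sum a_i\Big)\le1-\prod(1-a_i)\le\sum a_i .
\end{equation}

\subsection{Transfer operators}\label{sec:transfer}
The following lemma replaces the Furstenberg--Kesten condition.

\begin{lemma}\label{lem:nu}
There are $m\ge1$ and a finite measure $\nu\le\mu_1+\dots+\mu_m$ with bounded support such that, for all $A,B\in\M$ and $v\in\K$,
\begin{equation}\label{spread}
\nu\{G:\|AGv\|\ge c\|A\|\|v\|\}\ge c,\qquad\nu\{G:\|AGB\|\ge c\|A\|\|B\|\}\ge c.
\end{equation}
Moreover, $U\ge\T U$ implies $U(v)\ge c\int U(Gv)\,\nu(dG)$.
\end{lemma}

\begin{proof}
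For $K\ge1$ let $\mathcal N_k=\{u:|u|=k,\ 1/K\le\|G_u\|\le K\}$. This set is a.s.\ finite, because $I\neq\emptyset$. Put
\[
\nu=\sum_{k=1}^m\E\Big[\one_{\{\#\mathcal N_k\le K\}}\sum_{u\in\mathcal N_k}\delta_{G_u}\Big].
\]
If $\|A\|=\|v\|=1$, then \A1 provides $G\in\Gamma$ with $AGv\ne0$. Hence $\int\|AGv\|\nu(dG)>0$ for large $m$ and $K$. This integral is continuous in $(A,v)$ and nondecreasing in $m$ and $K$. By compactness, for suitable $m$ and $K$ it is bounded below uniformly in $(A,v)$. The integrand is at most $K$, so the first bound follows. For the second, take for $v$ the longest column of $B$. The last claim follows from $U(v)\ge\T^kU(v)\ge\E\max_{|u|=k}U(G_uv)$.
\end{proof}

\begin{lemma}\label{lem:r}
We have $\fm>0$ on $I$. If $\fm(\alpha)=1$, then $1\le\E\ol W_n\le C$, and the eigenfunction $r$ exists and is $2\beta$-H\"older on the unit ball of $\K$.
\end{lemma}

\begin{proof}
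Let $\alpha\in I$ and $z_n=\E\ol W_n$. Clearly $z_{n+k}\le z_nz_k$. Integrating the second bound in \eqref{spread} gives $cz_nz_k\le\sum_{j=1}^mz_{n+k+j}\le Cz_{n+k}$. By Fekete's lemma, $cz_n\le\fm(\alpha)^n\le z_n$.

Now let $\fm(\alpha)=1$ and $p_n(v)=\int\|Gv\|^\alpha\mu_n(dG)$. These functions are uniformly $2\beta$-H\"older on the unit ball, and $p_n(v)\le C\|v\|^\alpha$. By \eqref{spread}, $\sum_{j=1}^mp_{n+j}(v)\ge c\|v\|^\alpha$. Since $\int p_n(gv)\mu(dg)=p_{n+1}(v)$, any limit point of the Ces\`aro means of $(p_n)$ can serve as $r$.
\end{proof}

From now on $\fm(\alpha)=1$. On directions we use the distance $\mathbf d(x,x')=\|x\wedge x'\|$, for $x,x'\in\Sp$.

\begin{proposition}\label{prop:Q}
\textup{(i)} A directional function $f$ with $Qf=f$ is constant. In particular $r$ is unique up to a factor.

\textup{(ii)} There is a $Q$-invariant probability measure $\varpi$ on directions such that every $\beta$-H\"older directional $f$ can be written as $f=\varpi(f)+\psi-Q\psi$ with $\psi$ directional.
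\end{proposition}

\begin{proof}
(i) Let $f$ be maximal at $x$. Then it is maximal at $Gx$ whenever $G\in\Gamma$ and $Gx\ne0$. By continuity the same holds for $G$ in the closure of $\R_+\Gamma$. Let $\Pi$ be the rank one matrix of \A2, and choose $G\in\Gamma$ with $\Pi Gx\ne0$. We see that $f$ is maximal on the image of $\Pi$. By the same argument it is minimal there.

(ii) The function $\varkappa(G)=\|{\wedge^2G}\|^\beta\|G\|^{\alpha-2\beta}$ is submultiplicative and at most $\|G\|^\alpha$. We first show that $\varkappa_n:=\int\varkappa\,d\mu_n\to0$.

Let $\mathbf r(B)=\sum_ir(Be_i)\asymp\|B\|^\alpha$. Consider the Markov chain $(B_n)$ that starts from the identity and moves from $B$ to $gB$ with probability $\mathbf r(gB)\mathbf r(B)^{-1}\mu(dg)$. Then $\varkappa_n$ is a constant times the mean of $(\varkappa/\mathbf r)(B_n)$. Fix $\ee>0$. By \A2, the open set $\mathcal A=\{A:\varkappa(A)<\ee\|A\|^\alpha\}$ has positive $\mu_l$-measure for some $l$. If $A\in\mathcal A$ and $G\in\operatorname{supp}\nu$ belongs to the second set in \eqref{spread}, then $\varkappa(AGB)\le C\ee\,\mathbf r(AGB)$. So, from any state, the chain enters $\{\varkappa\le C\ee\,\mathbf r\}$ within $m+l$ steps with probability at least $c\int_{\mathcal A}\|A\|^\alpha\mu_l(dA)>0$. It therefore enters this set a.s. Started from a state $B$ in this set, the mean of $\varkappa/\mathbf r$ after $k$ steps is at most $\E\ol W_k\,\varkappa(B)/\mathbf r(B)\le C\ee$. Hence $\limsup\varkappa_n\le C\ee$, and $\varkappa_n\to0$.

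Let $x,x'\in\Sp$ with $\langle x,x'\rangle\ge0$. Then $|r(Gx)-r(Gx')|\le C\|G\|^\alpha\mathbf d(x,x')^\beta$. If $Gx$ and $Gx'$ are nonzero, then also
\[
\min\{r(Gx),r(Gx')\}\Big(\frac{\|Gx\wedge Gx'\|}{\|Gx\|\|Gx'\|}\Big)^\beta\le C\varkappa(G)\,\mathbf d(x,x')^\beta .
\]
Thus the $\beta$-H\"older norm satisfies $\|Q^nf\|_\beta\le C\varkappa_n\|f\|_\beta+C\|f\|_\infty$, and $C\varkappa_n<1$ for large $n$. The H\"older unit ball is compact in the uniform norm. By the theorem of Ionescu-Tulcea--Marinescu and Hennion \cite{Hen93}, these two facts imply that $Q$ has essential spectral radius less than $1$ on the H\"older space. So $\mathrm{Id}-Q$ is Fredholm of index zero, and by (i) its range has codimension one. The range does not contain $1$, since $\psi-Q\psi\le0$ at a minimum of $\psi$. This gives the decomposition, with a linear form $\varpi$. As $\frac1n\sum_{k<n}Q^kf\to\varpi(f)$, this form is an invariant probability measure.
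\end{proof}

Put $c_*=(2/\pi\sigma^2)^{1/2}$ and $\Phi(z)=\PP(\sigma|\mathcal G|<z)$, where $\mathcal G$ is standard Gaussian. Then $\Phi(z)\le c_*z$ for $z\ge0$, and $\Phi(z)\sim c_*z$ as $z\downarrow0$.

\begin{proposition}\label{prop:mart}
Assume $\int\|g\|^\alpha\log^2\|g\|\,\mu(dg)<\infty$. There are $\gamma\in\R$ and a directional $\ell$ such that $M_n-n\gamma$ is a $\Q_v$-martingale, where $M=S+\ell$. There is a square integrable random variable $\zeta$ that stochastically dominates $|M_1-M_0|$ under every $\Q_v$. If $\alpha\in I^\circ$, then $\fm'(\alpha)$ exists and equals $-\gamma$.

If $\gamma=0$, then $\sigma^2\in(0,\infty)$ and
\begin{equation}\label{fclt}
\lim_{n\to\infty}\ \sup_{v\in\K_*,\,z\ge0}\Big|\Q_v\Big(\min_{k\le n}M_k-M_0>-z\sqrt n\Big)-\Phi(z)\Big|=0 .
\end{equation}
Moreover, for $x\in\Sp$, $L\ge1$ and $j\ge CL^2$,
\begin{equation}\label{third}
\Q_x(S_j\ge L)\ge\tfrac13\quad\text{if }\gamma\ge0,\qquad\Q_x(S_j\le-L)\ge\tfrac13\quad\text{if }\gamma=0.
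\end{equation}
\end{proposition}

\begin{proof}
The function $rS$ is $\beta$-H\"older on the unit ball, and
\[
(rS)(gx)=\|g\|^\alpha(rS)(gx/\|g\|)-r(gx)\log\|g\|.
\]
Hence $f(x)=\Q_x[S_1]$ is $\beta$-H\"older on $\Sp$. Proposition \ref{prop:Q} gives $f=\gamma+\ell-Q\ell$, which is the martingale property. For $x\in\Sp$ and $y\ge0$,
\[
\Q_x(|S_1|>y)\le C\int\|gx\|^\alpha\one_{\{|\log\|gx\||>y\}}\mu(dg)\le C\int\|g\|^\alpha e^{-\alpha(y-|\log\|g\||)^+}\mu(dg).
\]
The right side is integrable against $y\,dy$, so $\zeta$ exists.

If $\alpha\in I^\circ$, then $\Q_x[e^{-tS_1}]\le C\int\|g\|^{\alpha+t}\mu(dg)<\infty$ for small $|t|$. It follows that $1\le\Q_v[e^{-t(M_1-M_0-\gamma)}]\le e^{Ct^2}$ for small $|t|$. Since $\int\|G\|^{\alpha+t}\mu_n(dG)\asymp\sum_i\Q_{e_i}[e^{-tS_n}]$, we get $\fM(\alpha+t)=-\gamma t+O(t^2)$.

Let $\gamma=0$. By dominated convergence, $q(v)=\Q_v[(M_1-M_0)^2]$ is directional. Approximating $q$ by H\"older functions and using Proposition \ref{prop:Q}(ii), we find that $\frac1n\sum_{k<n}q(Y_k)\to\varpi(q)=\sigma^2$ in $L^1(\Q_v)$, uniformly in $v$. Suppose $\sigma=0$. Then for $\varpi$-almost every direction $x$ the sequence $M_n$ is $\Q_x$-a.s.\ constant, so that $|S_n|\le C$. Hence $\mu_n\{G:Gx\ne0\}\le C$ for all $n$. By \eqref{spread}, $\mu_n(\M\setminus\{0\})$ is then bounded, contrary to \A3. So $\sigma>0$.

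The invariance principle for martingale arrays \cite[Theorem 18.2]{Bil99} requires convergence of the summed conditional variances, which we just proved, and Lindeberg's condition, which follows from the domination by $\zeta$. So $(M_{\lfloor nt\rfloor}-M_0)/(\sigma\sqrt n)$ converges in law to Brownian motion, along any sequence of starting points. This gives \eqref{fclt}, and \eqref{third} for $\gamma=0$. For $\gamma>0$, \eqref{third} follows from Chebyshev's inequality.
\end{proof}

\subsection{Harmonic function and occupation estimates}
Assume \A4. Let
\[
\tau=\inf\{k\ge0:M_k\le0\},\qquad T_R=\inf\{k\ge0:M_k>R\}.
\]
By \eqref{fclt}, $\tau<\infty$ a.s. Put $V(v)=M(v)+\Q_v[|M_\tau|]$, which vanishes where $M\le0$.

\begin{lemma}\label{lem:killed}
Let $b=M(v)>0$ and $R\ge1$.
\begin{itemize}
\item[(a)] We have $b\le\Q_v[M_{T_R};T_R<\tau]\le V(v)\le C(1+b)$ and $V(v)=\Q_v[V(Y_1)]$. Moreover $V(v)/b\to1$ as $b\to\infty$, uniformly in the direction.
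\item[(b)] $\Q_v\big[\sum_{k<\tau}\one_{\{M_k\le R\}}\big]\le CR\min\{R,1+b\}$.
\item[(c)] If $f\ge0$ is nonincreasing on $\R_+$, then
\[
\Q_v\Big[\sum_{k<\tau}f(M_k)\Big]\le Cf(0)+C\sum_{j\ge0}2^jf(2^j)\min\{2^j,1+b\}.
\]
If $f$ is also integrable, this bound is finite and is $o(b)$ as $b\to\infty$.
\item[(d)] $\Q_v[M_{T_R};T_R<\tau,\ M_{T_R}>2R]\to0$ as $R\to\infty$.
\item[(e)] $\Q_v\big[\sum_{k<\tau}\one_{\{R/2\le M_k\le3R\}}\big]\ge cbR$ for all $R$ large enough.
\item[(f)] $\sqrt n\,\Q_v(\tau>n)\le C(1+b)$ and $\limsup_n\sqrt n\,\Q_v(\tau>n)\le c_*V(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{third}, each visit to $(0,R]$ is followed by $\tau$ within $CR^2$ steps, with conditional probability at least $1/3$. So the expectation in (b) is at most $CR^2$, for every starting point. In particular $\tau\wedge T_R$ has finite mean, and optional stopping gives
\[
V_R:=\Q_v[M_{T_R};T_R<\tau]=b+\Q_v[|M_\tau|;\tau<T_R].
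\]
This increases to $V(v)$ as $R\to\infty$.

Let $\rho(y)=\E(\zeta-y)^+$. It is integrable on $\R_+$, so $\sum_j2^j\rho(2^j)<\infty$. For every starting point $w$,
\[
\Q_w[|M_\tau|;\tau<T_{2^{i+1}}]\one_{\{M(w)>0\}}\le\Q_w\Big[\sum_{k<\tau}\rho(M_k)\one_{\{M_k\le2^{i+1}\}}\Big]\le C\rho(0)+C\sum_{j=0}^i4^j\rho(2^j).
\]
Write the right side as $2^i\ee_i$. Then $\sum_i\ee_i<\infty$. The Markov property at $T_{2^i}$ gives
\[
V_{2^{i+1}}-V_{2^i}\le\Q_v(T_{2^i}<\tau)\,2^i\ee_i\le\ee_iV_{2^i}.
\]
Since $V_1\le b+\ee_0$, and $V_R=b$ for $R<b$, the bounds and the limit in (a) follow. The harmonicity of $V$ follows from the Markov and martingale properties.

By (a), $\Q_v(T_R<\tau)\le C(1+b)/R$. So the mean time spent in $(2^j,2^{j+1}]$ before $\tau$ is at most $C2^j(1+b)$. Summing over $j$ completes the proof of (b). A dyadic decomposition gives (c), and its last claim follows by dominated convergence.

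For $R\ge b$, the expectation in (d) is at most $2\E[\zeta;\zeta>R]$ times the expectation in (b). It tends to $0$ because $\E\zeta^2<\infty$.

By (a) and (d), for large $R$ the walk enters $(R,2R]$ before $\tau$ with probability at least $b/(4R)$. By Kolmogorov's inequality it then stays in $[R/2,3R]$ for $cR^2$ steps with probability at least $1/2$. This proves (e).

By (b) and Markov's inequality, $\Q_v(\tau\wedge T_R>t)\le CR(1+b)/t$. Taking $R=\sqrt n$ and $t=n$ gives the first claim of (f). For the second, take $R=\eta\sqrt n$ and $t=\ee n$. By \eqref{fclt}, uniformly in $w$ with $M(w)>R$,
\[
\sqrt n\,\Q_w(\tau>(1-\ee)n)\le\big(c_*(1-\ee)^{-1/2}+o(1)\big)M(w).
\]
The Markov property at $T_R$ and (a) now bound the upper limit in (f) by $C(1+b)\eta/\ee+c_*(1-\ee)^{-1/2}V(v)$. Let $\eta\to0$ and then $\ee\to0$.
\end{proof}

\subsection{Laplace transforms}
Here \A4 is not assumed. Define
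\[
U_n(v)=\E\varphi(W_n(v)),\qquad h_n=U_n/r\le1,\qquad\ol U_n(t)=\E\varphi(t^\alpha\ol W_n).
\]
The branching property, Jensen's inequality and the concavity of $\varphi$ give
\begin{equation}\label{basic}
U_{n+1}=\T U_n\le U_n,\qquad U_n(v)\le U_n(tv)\le t^\alpha U_n(v)\quad(t\ge1).
\end{equation}

\begin{lemma}\label{lem:harnack}
Let $\Xi(v)\ge0$ be a jointly measurable random function with $\Xi(tv)=t^\alpha\Xi(v)$. Let $\ol\Xi$ be a finite random variable such that $\Xi(x)\le C\ol\Xi$ and $\int\Xi(Gx)\nu(dG)\ge c\ol\Xi$ for $x\in\Sp$. If $U=\E\varphi(\Xi)$ satisfies $U\ge\T U$, then $U(v)\asymp\E\varphi(\|v\|^\alpha\ol\Xi)$.

In particular, uniformly in $n\ge0$, $t>0$ and $x,x'\in\Sp$,
\begin{equation}\label{harnack}
U_n(tx)\asymp\ol U_n(t),\qquad|U_n(tx)-U_n(tx')|\le C\,\ol U_n\big(t\|x-x'\|^{\beta/\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is clear. For $G\in\operatorname{supp}\nu$ we have $\Xi(Gx)\le C\ol\Xi$. So, by concavity, $\varphi(t^\alpha\Xi(Gx))\ge c\,\varphi(t^\alpha\ol\Xi)\,\Xi(Gx)/\ol\Xi$ on $\{\ol\Xi>0\}$. Integrate over $G$ and use the last claim of Lemma \ref{lem:nu}.

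By \eqref{spread}, the pair $(W_n,\ol W_n)$ satisfies the hypotheses, with constants independent of $n$. The last bound follows from $|W_n(x)-W_n(x')|\le C\|x-x'\|^\beta\ol W_n$ and the subadditivity of $\varphi$.
\end{proof}

The next criterion is a variant of \cite[Lemma B.1]{BM19}.

\begin{lemma}\label{lem:crit}
Let $t_n>0$ and $\underline U(w)=\liminf_nU_n(t_nw)$. Let $Z\ge0$ be finite and $\F_\infty$-measurable. Suppose that $\limsup_nU_n(t_nv)\le\E\varphi(Z)$ and that
\[
\liminf_{k\to\infty}\sum_{|u|=k}\underline U(\lambda^{1/\alpha}G_uv)\ge\lambda Z\quad\text{a.s., for }\lambda=1,2.
\]
Then $W_n(t_nv)\to Z$ in probability.
\end{lemma}

\begin{proof}
Write $Z_n=W_n(t_nv)$. Since $U_{n-k}\ge U_n$,
\[
\E[e^{-\lambda Z_n}\mid\F_k]\le\exp\Big(-\sum_{|u|=k}U_n(\lambda^{1/\alpha}t_nG_uv)\Big).
\]
Let $n\to\infty$ and then $k\to\infty$. Fatou's lemma gives $\limsup_n\E[\Theta e^{-\lambda Z_n}]\le\E[\Theta e^{-\lambda Z}]$ for every bounded $\Theta\ge0$ that is measurable with respect to some $\F_j$. By approximation in $L^1$, this holds for all bounded $\F_\infty$-measurable $\Theta\ge0$. Now
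\[
(e^{-Z_n}-e^{-Z})^2=e^{-2Z_n}+2\varphi(Z)e^{-Z_n}+2\varphi(Z_n)+e^{-2Z}-2 .
\]
The upper limit of the mean of each term is at most the mean of the same term with $Z$ in place of $Z_n$. Hence $e^{-Z_n}\to e^{-Z}$ in $L^2$.
\end{proof}

\section{Convergence of the derivative martingale}\label{sec:D}

In this section and the next we assume \A4. The function $\Lambda(t)=t^\alpha(1+\alpha\log^+(1/t))$ is increasing, and $r(v)(1+M^+(v))\asymp\Lambda(\|v\|)$.

\subsection{Existence of the limit}

\begin{lemma}\label{lem:conv}
Almost surely, $\max_{|u|=n}\|G_u\|\to0$ and $\ol W_n\to0$. For $v\in\K_*$, both $D_n(v)$ and $\sum_{|u|=n}(rV)(G_uv)$ converge a.s.\ to a finite limit $D_\infty(v)\ge0$. For $t>0$, $D_\infty(tv)=t^\alpha D_\infty(v)$ a.s.
\end{lemma}

\begin{proof}
Let $\mathcal E_v$ be the event that $M(G_uv)\le0$ for some $u$. On this event $\sup_nW_n(v)\ge c$, so $\PP(\mathcal E_v)\le Cr(v)$ by Doob's inequality. By \eqref{mto} and Lemma \ref{lem:killed}(b), outside $\mathcal E_v$ there are a.s.\ only finitely many $u$ with $M(G_uv)\le R$, for every $R$. Apply this to $te_i$ and let $t\to0$. This proves the first claim.

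Outside $\mathcal E_{tv}$, the sum $\sum_{|u|=n}(rV)(tG_uv)$ coincides with its restriction to the particles whose whole ancestral line stays in $\{M>0\}$. By Lemma \ref{lem:killed}(a), the restricted sum is a nonnegative martingale, so it converges. Since $V(tw)\sim V(w)\sim M(w)$ as $w\to0$, the two sums in the statement converge to a common finite limit outside $\mathcal E_{tv}$. Letting $t\to0$, this holds a.s. Finally, for large $n$ we have $W_n(v)\le D_n(v)/\min_{|u|=n}M(G_uv)\to0$. This gives $\ol W_n\to0$ and the homogeneity.
\end{proof}

\subsection{Necessity of the moment condition}

\begin{proposition}\label{prop:nec}
If $\PP(D_\infty(v)>0)>0$ for some $v$, then \A5 holds.
\end{proposition}

\begin{proof}
Let $U=\E\varphi(D_\infty)$ and $h=U/r$.

\emph{Step 1: the functional equation.} Put $\Xi_n(v)=\sum_{|u|=n}r(G_uv)(1+M^+(G_uv))$, which tends a.s.\ to $D_\infty(v)$. By \eqref{mto} and Lemma \ref{lem:killed}(a),
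\[
\E\varphi(\Xi_n(v))\le\PP(\mathcal E_v)+r(v)\,\Q_v[1+M_n;\tau>n]\le C\Lambda(\|v\|).
\]
So we may pass to the limit in $\E\varphi(\Xi_{n+1})=\T\,\E\varphi(\Xi_n)$. We obtain $U=\T U$ and $h\le C(1+M^+)$. By \eqref{prod}, $h\le Qh$.

For $x\in\Sp$ we have $\Xi_n(x)\le C(\ol W_n+\ol D_n)\le C'\sum_i\Xi_n(e_i)$, which is a.s.\ bounded in $n$. By \eqref{spread}, $\int\Xi_n(Gx)\nu(dG)\ge c\ol D_n$. By Fatou's lemma, Lemma \ref{lem:harnack} applies to $\Xi=\limsup\Xi_n$ and $\ol\Xi=\limsup\ol D_n$. Thus $U(v)\asymp\E\varphi(\|v\|^\alpha\ol\Xi)>0$.

\emph{Step 2: a lower bound.} Let $H(R)=\sup\{h(w):M(w)\le2R\}$. By Step 1 and concavity, $H(R)\le Ch(w)$ whenever $M(w)\ge2R$. Stop the submartingale $h(Y_k)$ at $\tau\wedge T_R$. By Lemma \ref{lem:killed}(a) and (d),
\[
h(v)\le C+V(v)H(R)/R+o(1)\qquad(R\to\infty).
\]
Suppose $\liminf H(R)/R=0$. Then $h$ is bounded, and $U(v)=\T^nU(v)\le\E\min\{1,CW_n(v)\}\to0$, a contradiction. Hence $h(w)\ge cM(w)$ for small $w$, and therefore
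\begin{equation}\label{Ulow}
U(w)\ge c\Lambda(\min\{\|w\|,1\}),\qquad w\in\K_*.
\end{equation}

\emph{Step 3: the nonlinear defect.} Let $\Sigma(w)=\sum_{|u|=1}U(G_uw)$. From $U=\T U$ and \eqref{prod} we get $r(Qh-h)\ge\E(\Sigma-1)^+$. Since $\nu\le\mu_1+\dots+\mu_m$,
\[
r(v)(Q^{m+1}h-h)(v)\ge\int\E(\Sigma(Gv)-1)^+\nu(dG)\ge\E\Big(\int\Sigma(Gv)\nu(dG)-C\Big)^+ .
\]
Let $b=M(v)$ be large, and let $W'$ be the part of $\ol W_1$ coming from the children with $\|G_u\|\le e^{b/2}$. By \eqref{spread} and \eqref{Ulow}, $\int\Sigma(Gv)\nu(dG)\ge ce^{-\alpha b}(bW'+\ol D_1)$. Moreover,
\[
b\,\E[\ol W_1-W']\le f_3(b):=2\int\|g\|^\alpha\log\|g\|\,\one_{\{\log\|g\|>b/2\}}\mu(dg),
\]
and $f_3$ is nonincreasing and integrable by \A4. Put $f_1(b)=\E(\ol W_1-Ce^{\alpha b})^+$ and $f_2(b)=\E(\ol D_1-Ce^{\alpha b})^+$, with $C$ large. We have shown that, for large $b$,
\begin{equation}\label{defect}
bf_1(b)+f_2(b)\le C(Q^{m+1}h-h)(v)+Cf_3(b).
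\end{equation}

\emph{Step 4: summation along the walk.} Fix $v$ with $M(v)>0$. By the Markov property and telescoping,
\[
\Q_v\Big[\sum_{k<\tau\wedge n}(Q^{m+1}h-h)(Y_k)\Big]\le\sum_{j=0}^m\Q_v[h(Y_{(\tau\wedge n)+j})]\le C(1+V(v)).
\]
With \eqref{defect} and Lemma \ref{lem:killed}(b) and (c), this gives $\Q_v[\sum_{k<\tau}(M_kf_1(M_k)+f_2(M_k))]<\infty$. By Lemma \ref{lem:killed}(e) with $R=2^j$,
\[
\sum_j\big(4^jf_1(3\cdot2^j)+2^jf_2(3\cdot2^j)\big)<\infty.
\]
Hence $\int_0^\infty(bf_1(b)+f_2(b))\,db<\infty$. By Fubini's theorem, this is \A5.
\end{proof}

\section{Proof of the Seneta--Heyde scaling}\label{sec:SH}

In this section $t_n=n^{1/(2\alpha)}$, so that $W_n(t_nv)=\sqrt n\,W_n(v)$.

\begin{lemma}\label{lem:upper}
For $v\in\K_*$, $\limsup_nU_n(t_nv)\le\E\varphi(c_*D_\infty(v))$.
\end{lemma}

\begin{proof}
As in \cite{BM19}, let $W_{n,k}$ be the part of $W_n(v)$ coming from the particles whose ancestors in generations $k,\dots,n$ all lie in $\{M>0\}$. By Lemma \ref{lem:conv}, $\sup_{n\ge k}\PP(W_{n,k}\ne W_n(v))\to0$ as $k\to\infty$. By Jensen's inequality and \eqref{mto},
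\[
\E\varphi(\sqrt n\,W_{n,k})\le\E\varphi\Big(\sum_{|u|=k}r(G_uv)\sqrt n\,\Q_{G_uv}(\tau>n-k)\Big).
\]
By Lemma \ref{lem:killed}(f), the upper limit in $n$ is at most $\E\varphi(c_*\sum_{|u|=k}(rV)(G_uv))$. Let $k\to\infty$ and use Lemma \ref{lem:conv}.
\end{proof}

For $y\in\R$ put $f_0(y)=\E[\ol W_1\min\{1,e^{-\alpha y}\ol W_1\}]$. Under \A5, we have $y^2f_0(y)\to0$ as $y\to\infty$ and $\int_0^\infty yf_0(y)\,dy<\infty$.

\begin{lemma}\label{lem:lower}
Assume \A5. Then $\liminf_nU_n(t_nv)\ge(c_*-o(1))\,r(v)M(v)$ as $v\to0$.
\end{lemma}

\begin{proof}
For a function $p\ge0$, put
\[
\Sigma_p(v)=\sum_{|u|=1}(rp)(G_uv),\qquad E_p(v)=\frac1{r(v)}\E\big[\Sigma_p(v)\min\{1,\Sigma_p(v)\}\big].
\]
Since $\varphi(t)\ge t-t\min\{1,t\}$, \eqref{prod} shows that for any $U=rh$,
\begin{equation}\label{lin}
\T U/r\ge Q(\min\{h,p\})-E_p .
\end{equation}

\emph{Step 1: starting at height of order $\sqrt n$.} Take $p=1$, for which $E_p\le Cf_0(M)$. Iterating \eqref{lin} as long as the chain stays above $\delta\sqrt n$, and using $h_0\ge1-r$, we get
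\[
h_n(w)\ge\Q_w\Big(\min_{k\le n}M_k>\delta\sqrt n\Big)-Ce^{-\alpha\delta\sqrt n}-Cnf_0(\delta\sqrt n).
\]
The error terms tend to $0$ for fixed $\delta>0$. Put $k_n(w)=U_n(t_nw)/r(w)=\sqrt n\,h_n(t_nw)$, and note that $M(t_nw)=M(w)-\log t_n$. Given $\ee\in(0,1)$, take $\eta$ small and $\delta=\eta^2$. By \eqref{fclt}, for all large $n$,
\begin{equation}\label{far}
k_n(w)\ge(1-\ee)c_*M(w)\qquad\text{whenever }R<M(w)\le2R,\quad R:=\eta\sqrt n.
\end{equation}

\emph{Step 2: the error term.} Now let $p=(1-\ee)c_*M^+$ and $b=M(v)>0$. Then
\[
\Sigma_p(v)\le C\sum_{|u|=1}\Lambda(\|G_u\|\|v\|)\le Ce^{-\alpha b}\big((1+b)\ol W_1+\ol D_1\big).
\]
With $L=\frac2\alpha\log^+(\ol W_1+\ol D_1)$, this gives $\min\{1,\Sigma_p(v)\}\le Ce^{-\alpha(b-L)^+/2}$. Hence
\[
E_p(v)\le f(b):=C\,\E\big[\big((1+L)\ol W_1+\ol D_1\big)e^{-\alpha(b-L)^+/4}\big].
\]
The function $f$ is nonincreasing and does not depend on $\ee$. Its integral over $\R_+$ is at most $C\E[(1+L)^2\ol W_1+(1+L)\ol D_1]$. This is finite by \A5 and the elementary inequalities (compare \cite[Lemma B.1]{Aid13})
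\[
w(\log^+z)^2\le4w(\log^+w)^2+Cz,\qquad z\log^+w\le z\log^+z+w\log^+w .
\]

\emph{Step 3: starting at a fixed height.} By \eqref{basic}, $rk_n\ge\T(rk_n)$. Also $p\le Qp$. So \eqref{lin} shows that $q=(p-k_n)^+$ satisfies $q\le Qq+E_p$. The function $q$ is at most $c_*M^+$, and by \eqref{far} it vanishes on $\{R<M\le2R\}$. Stopping at $\tau\wedge T_R$, we obtain
\[
q(v)\le c_*\Q_v[M_{T_R};T_R<\tau,\ M_{T_R}>2R]+\Q_v\Big[\sum_{k<\tau}f(M_k)\Big].
\]
By Lemma \ref{lem:killed}(d), the first term tends to $0$ as $n\to\infty$. By Lemma \ref{lem:killed}(c), the second is $o(b)$ as $b\to\infty$. Letting $\ee\to0$, we get $\liminf_nk_n(v)\ge c_*b-o(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma \ref{lem:conv} and Proposition \ref{prop:nec}, only the positivity under \A5 remains. Lemmas \ref{lem:upper} and \ref{lem:lower} give $\PP(D_\infty(v)>0)\ge c$ on a small sphere, and so on $\K_*$ by homogeneity. The limit $D_\infty(v)$ is at least the corresponding limit for the subtree of any particle. Hence $\PP(D_\infty(v)>0\mid\F_k)\ge c$ on $\mathscr S_v$ for all $k$, and L\'evy's zero--one law concludes the proof.
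\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SH}]
Apply Lemma \ref{lem:crit} with $Z=c_*D_\infty(v)$. Its first hypothesis is Lemma \ref{lem:upper}. The second is trivial if \A5 fails, since $Z=0$. If \A5 holds, it follows from Lemmas \ref{lem:lower} and \ref{lem:conv}. This proves the convergence in probability.

Now assume \A5, write $W_k=W_k(v)$, and fix $B>A>1$. We work conditionally on $\F_n$, on the event $\{W_n>0\}$. Let $T$ be the first $k\ge n$ with $W_k>AW_n$, and let $T=2n$ if there is no such $k\le2n$. Put $a=1/(BW_n)$ and $\Psi(y)=y-\varphi(y)$, so that $(y-1)^+\le\Psi(y)\le y\min\{1,y\}$.

For independent nonnegative variables $\xi_i$ whose sum has finite mean,
\[
\E\Psi\Big(\sum\xi_i\Big)-\Psi\Big(\sum\E\xi_i\Big)=\prod\E e^{-\xi_i}-\prod e^{-\E\xi_i}\le\sum\E\Psi(\xi_i).
\]
Choose $t$ with $t^\alpha=c/(AW_n)$, where $c$ is so small that $r(w)\le c$ implies $M(w)>0$. With $y_B=\alpha^{-1}\log(B/A)$, the last inequality gives, for $k\ge n$,
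\[
\E[\Psi(aW_{k+1})-\Psi(aW_k)\mid\F_k]\le Ca\sum_{|u|=k}r(G_uv)\,f_0\big(M(tG_uv)+y_B\big).
\]
On $\{k<T\}$, all particles of generations $n,\dots,k$ satisfy $M(tG_uv)>0$. Sum over $n\le k<T$, and use \eqref{mto} and Lemma \ref{lem:killed}(c). We get
\[
\E\big[(W_T/W_n-B)^+\mid\F_n\big]\le B\,\E[\Psi(aW_T)\mid\F_n]\le\frac1B+Cf_0(y_B)+C\sum_{j\ge0}4^jf_0(2^j+y_B).
\]
Fix $B=B(A)$ so large that the right side is at most $1/10$. Since $\E[W_T\mid\F_n]=W_n$,
\[
\frac9{10}\le B\,\PP\Big(\max_{n\le k\le2n}W_k>AW_n\Bigm|\F_n\Big)+\E\big[\min\{W_{2n}/W_n,B\}\mid\F_n\big].
\]
By the first part of the theorem and Theorem \ref{thm:D}, the last term tends to $2^{-1/2}<0.8$ in probability on $\mathscr S_v$. Choose a sequence $n_{i+1}\ge2n_i$ along which this convergence, and that of $\sqrt n\,W_n$, hold a.s. By the conditional Borel--Cantelli lemma, $\max_{n_i\le k\le2n_i}W_k>AW_{n_i}$ for infinitely many $i$, a.s.\ on $\mathscr S_v$. Hence $\limsup_k\sqrt k\,W_k\ge Ac_*D_\infty(v)$ for every $A$.
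\end{proof}

\section{Seneta--Heyde norming without logarithmic moments}\label{sec:norming}

After rescaling the matrices, we may assume that $s=\alpha\in I^\circ$ and $\fm(\alpha)=1$. Parts (i) and (ii) of Theorem \ref{thm:norming} then correspond to $\gamma\ge0$ and $\gamma<0$. Except in Section \ref{sec:beyond}, we assume $\gamma\ge0$. Fix $x_0\in\Sp$, and fix $\theta\in(0,\alpha/4)$ with $\alpha-2\theta\in I$. We have
\begin{equation}\label{small}
\max_{|u|=n}\|G_u\|\to0\quad\text{a.s.}
\end{equation}
For $\gamma=0$ this is Lemma \ref{lem:conv}. For $\gamma>0$ it holds because $\fm(s')<1$ for some $s'>\alpha$.

\subsection{Slow variation, uniformly in time}
The key step is that $h_n(v)$ varies slowly, in both $n$ and $v$, wherever $U_n(v)$ is small.

\begin{proposition}\label{prop:slow}
For every $\ee>0$ there is $\delta>0$ with the following property. If $v\in\K_*$ and $U_n(v)\le\delta$, then
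\[
e^{-\ee}\le\frac{h_{n'}(v')}{h_n(v)}\le e^\ee\qquad\text{for }n'\in\{n,n+1\}\text{ and }|S(v')-S(v)|\le1.
\]
\end{proposition}

\begin{proof}
Put $\ol h_n(t)=t^{-\alpha}\ol U_n(t)$. This is nonincreasing in $t$, and $h_n(v)\asymp\ol h_n(\|v\|)$ by \eqref{harnack}.

\emph{Step 1: a doubling bound.} Let $L\ge1$ and $j\ge CL^2$, and put
\[
\Theta=\sum_{|u|=j}r(G_ux_0)\one_{\{\|G_ux_0\|\le e^{-L}\}}.
\]
By \eqref{mto} and \eqref{third}, $\E\Theta\ge r(x_0)/3$. By \eqref{prod} and \eqref{harnack},
\[
C\,\ol U_{n+j}(t)\ge\T^jU_n(tx_0)\ge\E\varphi\big(ct^\alpha\ol h_n(te^{-L})\,\Theta\big).
\]
The function $a\mapsto\E\varphi(a\Theta)$ is increasing, and is equivalent to $a\E\Theta$ as $a\to0$. So there is $C_1$, \emph{independent of $L$ and $j$}, and there is $\delta(L,j)>0$, such that for all $n$ and $t$,
\begin{equation}\label{doubling}
\ol U_{n+j}(t)\le\delta(L,j)\quad\Longrightarrow\quad\ol h_n(te^{-L})\le C_1\ol h_{n+j}(t).
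\end{equation}
Recall that $\ol h_{n+j}\le C\ol h_n$. Iterating \eqref{doubling} with one large value of $L$, we find $\delta_1>0$ such that
\begin{equation}\label{potter}
\ol U_n(t)\le\delta_1\quad\Longrightarrow\quad\ol h_n(t')\le C(t/t')^\theta\,\ol h_n(t)\quad\text{for all }t'\le t.
\end{equation}

\emph{Step 2: compactness.} Suppose that the conclusion fails, for some $\ee$, along a sequence $(n_i,v_i)$ with $U_{n_i}(v_i)\to0$. Put $s_i=\|v_i\|$. For fixed $n$, the bound $W_n(x)\le C\ol W_n$ shows that $h_n(v)\to1$ as $v\to0$. Hence $n_i\to\infty$. For $k\in\mathbb Z$ and large $i$, define
\[
H^i_k(w)=h_{n_i+k}(s_iw)/\ol h_{n_i}(s_i).
\]
Apply \eqref{doubling} with $n=n_i-j$ and $j\ge|k|$, and use $h_{n_i+k}\le h_{n_i-j}$. We get a constant $C_2$, independent of $k$ and $L$, such that
\[
\limsup_{i\to\infty}\ \sup_{\|w\|\ge e^{-L}}H^i_k(w)\le C_2 .
\]
In particular $\ol U_{n_i+k}(s_i)\to0$. So \eqref{potter} gives $H^i_k(w)\le C(1+\|w\|^{-\theta})$ for all $w$, once $i$ is large. By \eqref{basic} and \eqref{harnack}, the functions $H^i_k$ are then locally equicontinuous on $\K_*$. Along a subsequence they converge locally uniformly, for every $k$, to limits $H_k$.

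These limits have the following properties. First, $0\le H_{k+1}\le H_k\le C_2$, and $H_0\ge c$ on $\Sp$. Second, $H_k(tw)$ is nonincreasing in $t>0$, and $H_k$ is even if $\K=\R^d$. Third, the second bound in \eqref{harnack} gives
\[
|r(x)H_k(tx)-r(x')H_k(tx')|\le C\|x-x'\|^\beta,\qquad x,x'\in\Sp,
\]
uniformly in $k$ and $t$.

Finally, divide the identity $U_{n_i+k+1}(s_iw)=\T U_{n_i+k}(s_iw)$ by $\ol U_{n_i}(s_i)$, which tends to $0$. We use \eqref{prod} and dominated convergence, with the integrable bound $C\sum_{|u|=1}(\|G_uw\|^\alpha+\|G_uw\|^{\alpha-\theta})$. This gives
\[
QH_k=H_{k+1}\le H_k .
\]

\emph{Step 3: the limits are constant.} Let $a_k(t)=\min_{x\in\Sp}H_k(tx)$. By \eqref{third} and L\'evy's zero--one law, $\sup_nS_n=\infty$ a.s. Stop the bounded supermartingale $H_k(Y_n)$ at the first time that $\|Y_n\|\le t$. This gives $H_k(w)\ge a_k(t)$ for all $w$ and $t$. So $a_k$ does not depend on $t$. Since $H_{k+1}=QH_k\le H_k$, it does not depend on $k$ either. Call it $a$; it is positive.

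As $n\to\infty$, the functions $H_{-n}(\cdot/n)$ increase to $F=\sup_{k,t}H_k(t\,\cdot)$. By equicontinuity the convergence is uniform on $\Sp$. So $F$ is directional and $\min F=a$. Also $QF=F$. By Proposition \ref{prop:Q}(i), $F\equiv a$, and therefore $H_k\equiv a$ for all $k$. The ratios in the statement thus tend to $1$ uniformly along our subsequence, which is a contradiction.
\end{proof}

\subsection{The norming constants}
Let $\delta_0\in(0,1)$ be given by Proposition \ref{prop:slow} for $\ee=\theta$. Then $U_n(ev)\ge e^{\alpha-\theta}U_n(v)$ whenever $U_n(v)\le\delta_0$. So the continuous and strictly increasing function $t\mapsto U_n(tx_0)$ reaches $\delta_0$. We define $t_n$ and $c_n$ by
\begin{equation}\label{tn}
U_n(t_nx_0)=\delta_0,\qquad c_n=t_n^\alpha .
\end{equation}
By \eqref{basic}, $t_n$ is nondecreasing. The growth bound just stated, \eqref{basic} and \eqref{harnack} give
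\begin{equation}\label{front}
c\min\{1,\|v\|^\alpha\}\le U_n(t_nv)\le C\|v\|^{\alpha-\theta},\qquad n\ge0,\ v\in\K .
\end{equation}

\begin{lemma}\label{lem:stat}
For every $v\in\K_*$, $U_n(t_nv)-U_{n+1}(t_nv)\to0$.
\end{lemma}

\begin{proof}
Let $\kappa\in(0,1)$. By Proposition \ref{prop:slow} with $\ee=\alpha\kappa$, there is $\delta\le\delta_0$ such that $U_{n+1}(e^\kappa w)\ge U_n(w)$ whenever $U_n(w)\le\delta$. By \eqref{front}, there is then $\eta\in(0,1)$ such that, for all $n$,
\begin{equation}\label{shift}
U_{n+1}(e^\kappa w)\ge U_n(w)\qquad\text{whenever }\|w\|\le\eta t_n.
\end{equation}
Define $t_n'$ by $U_n(t_n'x_0)=\delta$. Then $t'_{n+1}\le e^\kappa t'_n$, and $t_n'\asymp t_n$ by \eqref{front}. As $\kappa$ is arbitrary,
\begin{equation}\label{subexp}
\sup_{n\ge J}t_n/t_{n-J}=e^{o(J)}\qquad(J\to\infty).
\end{equation}

Fix $\kappa$ and $\eta$ as in \eqref{shift}, and let $n\ge J$. Stop each line of descent at the first particle with $t_n\|G_uv\|\le\eta t_{n-|u|}$, or in generation $J$ at the latest. Let $\mathcal L$ be the set of stopped particles. Let $\mathcal B$ be the event that some line reaches generation $J$ without ever satisfying this inequality. By \eqref{basic} and induction on $J$,
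\[
1-U_{n'}(w)=\E\prod_{u\in\mathcal L}\big(1-U_{n'-|u|}(G_uw)\big),\qquad n'\ge J,\ w\in\K.
\]
Use this with $(n',w)=(n,t_nv)$ and with $(n',w)=(n+1,e^\kappa t_nv)$. Outside $\mathcal B$, \eqref{shift} compares the two products factor by factor. Hence
\[
U_n(t_nv)-\PP(\mathcal B)\le U_{n+1}(e^\kappa t_nv)\le e^{\alpha\kappa}U_{n+1}(t_nv).
\]
Since $U_{n+1}\le U_n$ and $\kappa$ is arbitrary, it remains to prove that $\sup_{n\ge J}\PP(\mathcal B)\to0$ as $J\to\infty$.

If $\gamma>0$, take $s'$ with $\fm(s')<1$. Then $\PP(\mathcal B)\le(\|v\|t_n/\eta t_{n-J})^{s'}\int\|G\|^{s'}\mu_J(dG)$, which tends to $0$ by \eqref{subexp}.

Let $\gamma=0$ and $B>1$. Let $\mathcal A$ be the event that $t_n\|G_uv\|>Bt_{n-|u|}$ for some $u$ with $|u|\le J$. Condition on the first generation in which this happens. Both bounds in \eqref{front} then give
\[
c\,\PP(\mathcal A)\le U_n(t_nv/B)\le C(\|v\|/B)^{\alpha-\theta}.
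\]
On $\mathcal B\setminus\mathcal A$, some line of descent satisfies $\eta t_{n-j}<t_n\|G_{u|j}v\|\le Bt_{n-j}$ for all $j\le J$. Since $t_{n-j}$ is nonincreasing in $j$, the norm along this line never grows by a factor $B/\eta$ between two times. By \eqref{third}, there is $l$ such that $\|Y_k\|$ does grow by this factor in $l$ steps with probability at least $1/3$, from any starting point. So \eqref{mto} gives
\[
\PP(\mathcal B\setminus\mathcal A)\le C\,r(v)\Big(\frac{t_n}{\eta t_{n-J}}\Big)^\alpha\Big(\frac23\Big)^{\lfloor J/l\rfloor}.
\]
By \eqref{subexp}, this tends to $0$ as $J\to\infty$, uniformly in $n\ge J$. Finally let $B\to\infty$.
\end{proof}

\subsection{Limit points and their uniqueness}
By \eqref{basic}, \eqref{harnack} and \eqref{front}, the functions $U_n(t_n\,\cdot)$ are locally equicontinuous on $\K$. Let $\mathcal U$ be the set of their limit points for locally uniform convergence.

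Let $U\in\mathcal U$ and $h=U/r$. Then $U(x_0)=\delta_0$, $U$ satisfies the bounds in \eqref{front}, and $h(tv)$ is nonincreasing in $t$. By Proposition \ref{prop:slow}, for every $A>0$,
\begin{equation}\label{sv}
\lim_{v\to0}\ \sup_{|S(v')-S(v)|\le A}\Big|\frac{h(v')}{h(v)}-1\Big|=0.
\end{equation}
Consequently $h(w)\le C(\|v\|/\|w\|)^\theta h(v)$ for $\|w\|\le\|v\|\le1$.

\begin{lemma}\label{lem:limit}
Let $U\in\mathcal U$. Then $U=\T U$. For $v\in\K_*$, the limit $Z(v)=\lim_k\sum_{|u|=k}U(G_uv)$ exists and is finite a.s., and it is positive a.s.\ on $\mathscr S_v$. For $t>0$ we have $Z(tv)=t^\alpha Z(v)$ a.s.\ and $U(tv)=\E\varphi(t^\alpha Z(v))$.
\end{lemma}

\begin{proof}
Pass to the limit in $U_{n+1}(t_nv)=\T U_n(t_nv)$. On the left use Lemma \ref{lem:stat}. On the right use dominated convergence, which applies by \eqref{front} because $\sum_{|u|=1}\|G_u\|^{\alpha-\theta}<\infty$ a.s. This gives $U=\T U$.

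Hence $\prod_{|u|=k}(1-U(G_uv))$ is a bounded martingale. By \eqref{small}, its limit is $e^{-Z(v)}$, with $Z(v)\in[0,\infty]$ as in the statement. The homogeneity follows from \eqref{small} and \eqref{sv}. So $U(tv)=\E\varphi(t^\alpha Z(v))$, and letting $t\to0$ shows that $Z(v)$ is finite. By \eqref{front}, on $\mathscr S_v$,
\[
\PP(Z(v)=0\mid\F_k)=\lim_{t\to\infty}\prod_{|u|=k}(1-U(tG_uv))\le1-c .
\]
L\'evy's zero--one law gives the positivity.
\end{proof}

\begin{lemma}\label{lem:unique}
The set $\mathcal U$ has exactly one element.
\end{lemma}

\begin{proof}
Let $U,U_*\in\mathcal U$, $\lambda\ge1$ and $U'=U_*(\lambda\,\cdot)$. We prove the comparison principle
\begin{equation}\label{comp}
\liminf_{v\to0}U'(v)/U(v)<1\quad\Longrightarrow\quad U'\le U .
\end{equation}
It implies the lemma, as follows. If $\liminf U_*/U<1$, then \eqref{comp} with $\lambda>1$ close to $1$ gives $U_*(\lambda x_0)\le U(x_0)=U_*(x_0)$. This is impossible, because $t\mapsto U_*(tx_0)$ is strictly increasing by Lemma \ref{lem:limit}. By symmetry, $U_*/U\to1$ at the origin. So $U$ and $U_*$ define the same $Z$ in Lemma \ref{lem:limit}, and $U=U_*$.

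\emph{Step 1: an auxiliary chain.} Let $L\ge1$ satisfy $e^{\theta L}\ge8$, and take $j$ as in \eqref{third}. Let $A_1,A_2,\dots$ be a measurable enumeration of the matrices $G_u$, $|u|=j$. Since $U'=\T^jU'$, the formula
\[
\mathcal Kf(v)=\frac1{U'(v)}\,\E\sum_if(A_iv)\,U'(A_iv)\prod_{l<i}\big(1-U'(A_lv)\big)
\]
defines a Markov kernel on $\K_*$. Let $(\xi_k)$ be the corresponding chain and $\mathbf P_v$ its law. For summable sequences in $[0,1]$,
\[
\prod_i(1-a_i)-\prod_i(1-a'_i)=\sum_i(a'_i-a_i)\prod_{l<i}(1-a'_l)\prod_{l>i}(1-a_l).
\]
Apply this with $a_i=U(A_iv)$ and $a_i'=U'(A_iv)$. It shows that $\chi=(1-U/U')^+$, which takes values in $[0,1]$, satisfies $\chi\le\mathcal K\chi$.

Order the particles of generation $kj$ lexicographically, by means of the enumerations of the $k$ successive blocks of $j$ generations. Induction on $k$, using $U'=\T^jU'$, gives for $f\ge0$
\[
U'(v)\,\mathbf E_vf(\xi_1,\dots,\xi_k)=\E\sum_{|u|=kj}f(G_{u|j}v,\dots,G_{u|kj}v)\,U'(G_uv)\prod_{u'\prec u}\big(1-U'(G_{u'}v)\big).
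\]
The weights on the right sum to at most $1$. So for every $y\in\R$,
\[
U'(v)\,\mathbf P_v\big(S(\xi_k)<y\text{ for some }k\ge k_0\big)\le\PP\big(S(G_uv)<y\text{ for some }u\text{ with }|u|\ge k_0\big).
\]
By \eqref{small}, it follows that $S(\xi_k)\to\infty$ a.s.

\emph{Step 2: the steps of the chain.} There is $y_0$ such that, for $S(v)\ge y_0$ and $y\ge0$,
\begin{equation}\label{steps}
\mathcal K\big(v,\{S\ge S(v)+L\}\big)\ge\tfrac14,\qquad\mathcal K\big(v,\{S>S(v)+y\}\big)\le Ce^{-\theta y}.
\end{equation}
Indeed, put $x=v/\|v\|$. By \eqref{sv} and monotonicity, $U'(A_iv)/U'(v)\ge(1-o(1))\,r(A_ix)/r(x)$ as $v\to0$, uniformly over the $i$ with $\|A_ix\|\le1$. The products in the definition of $\mathcal K$ are at least $1-C\|v\|^{\alpha-\theta}\sum_l\|A_l\|^{\alpha-\theta}$. By dominated convergence, the first quantity in \eqref{steps} is therefore at least $\Q_x(S_j\ge L)-o(1)\ge\frac13-o(1)$, uniformly in $x$. The second is at most $C\Q_x[e^{\theta S_j};S_j>y]$, by the bound following \eqref{sv}. This is at most $Ce^{-\theta y}$, because $\alpha-2\theta\in I$.

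\emph{Step 3: the chain does not jump over wide shells.} Let $T>y_0$ and $A>0$, and put $\psi=e^{\theta(S-T)}$. By \eqref{steps}, on $\{y_0\le S\le T\}$ we have
\[
\mathcal K\min\{\psi,8\}\ge2\psi,\qquad\mathcal K\one_{\{S>T+A\}}\le\kappa\psi,\quad\text{where }\kappa=Ce^{-\theta A}.
\]
So the nonnegative function $\kappa(8-\min\{\psi,8\})+\one_{\{S>T+A\}}$ is $\mathcal K$-superharmonic on this set. Consequently, started in this set, the chain leaves it by a jump into $\{S>T+A\}$ with probability at most $8\kappa$.

Now assume the hypothesis of \eqref{comp}. By \eqref{sv}, for every $A$ there are arbitrarily large $T$ such that $\chi=0$ on the shell $\{T<S\le T+A\}$. Since $\chi(\xi_k)$ is a submartingale with values in $[0,1]$, $\chi(v)$ is at most the probability that the chain never visits this shell. Recall that $S(\xi_k)\to\infty$. Hence, for every $k_0$,
\[
\chi(v)\le\mathbf P_v\big(S(\xi_{k_0})>T\big)+\mathbf P_v\big(S(\xi_k)<y_0\text{ for some }k\ge k_0\big)+Ce^{-\theta A}.
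\]
Let $T\to\infty$, then $k_0\to\infty$, and then $A\to\infty$. We get $\chi=0$, which proves \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norming}\textup{(i)}]
By Lemma \ref{lem:unique}, $U_n(t_n\,\cdot)$ converges locally uniformly to the only element $U$ of $\mathcal U$. By Lemmas \ref{lem:limit} and \ref{lem:crit}, $c_nW_n(v)=W_n(t_nv)\to Z(v)$ in probability, and $Z(v)$ is finite and positive on $\mathscr S_v$. We have $\PP(\mathscr S_v)>0$, because $U(v)>0$ and $Z(v)=0$ outside $\mathscr S_v$.

Finally, let $\rho\in[0,1]$ be a limit point of $t_n/t_{n+1}$. By Lemma \ref{lem:stat}, $U(\rho x_0)=\lim_nU_{n+1}(t_nx_0)=U(x_0)$. Hence $\rho=1$, and $c_{n+1}/c_n\to1$.
\end{proof}

\subsection{Beyond the critical parameter}\label{sec:beyond}

\begin{proof}[Proof of Theorem \ref{thm:norming}\textup{(ii)}]
Here $\gamma<0$, so $\fm(s')<1$ for some $s'<\alpha$ in $I$. Since $\ol W_n^{\,s'/\alpha}\le\sum_{|u|=n}\|G_u\|^{s'}$, we have a.s.\ $\ol W_n\le e^{-cn}$ for large $n$. Fix $j$ such that $\Theta_x=W_j(x)/r(x)$ satisfies $\PP(\Theta_x\le1/2)\ge1/2$ for all $x\in\Sp$. The variables $\Theta_x$ have mean one and are uniformly integrable, so also $\PP(\Theta_x\ge3/4)\ge c$.

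Suppose that $c_nW_n(v)\to Z$ in probability, with $Z$ finite and $\PP(Z>0)>0$. Then $c_n$ grows at least exponentially. So $c_n/c_{n+j}\to\rho<1$ along a subsequence. Along it, $W_{n+j}(v)/W_n(v)\to\rho$ in probability on $\{Z>0\}$.

Given $\F_n$, on $\{W_n(v)>0\}$, this ratio is $\sum_up_u\Theta^{(u)}$. Here the $p_u\ge0$ sum to one, and the $\Theta^{(u)}$ are independent, each with the law of some $\Theta_x$. By the weak law of large numbers for uniformly integrable variables, there is $\delta>0$ such that, if $\max p_u\le\delta$, the sum is within $(1-\rho)/2$ of $1$ with probability at least $1/2$. If instead some $p_u>\delta$, condition on all the other terms. The sum then misses any given interval of length less than $\delta/4$ with probability at least $c$. In both cases, for a fixed $\ee>0$,
\[
\PP\big(|W_{n+j}(v)/W_n(v)-\rho|>\ee\mid\F_n\big)\ge c\qquad\text{on }\{W_n(v)>0\}.
\]
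Multiply by $\PP(Z>0\mid\F_n)$, which tends to $\one_{\{Z>0\}}$ in $L^1$, and take expectations. This contradicts the convergence to $\rho$ on $\{Z>0\}$.
\end{proof}

\appendix
\section{List of symbols}

\begin{itemize}
\item[$\K,\Sp,\M$] the cone, its unit vectors, and the matrices preserving it
\item[$\mu_n,\nu$] the intensity of generation $n$, and the measure of Lemma \ref{lem:nu}
\item[$r,Q,Y_n$] the eigenfunction, the tilted kernel, and its Markov chain
\item[$S,M,V$] $-\log\|\cdot\|$, its martingale correction, and the harmonic function
\item[$\ol W_n,\ol D_n$] the analogues of $W_n$ and $D_n$ formed with matrix norms
\item[$\varphi,\T$] the function $1-e^{-t}$, and the smoothing map
\item[$U_n,h_n$] $\E\varphi(W_n)$ and $U_n/r$
\end{itemize}

\end{document}
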